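\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bmu}{\boldsymbol\mu}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\title{Sums of almost proportional powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given proportions $\mu_1+\dots+\mu_s=1$, we consider the equation $n=p_1^k+\dots+p_s^k$ in primes with $|p_i-(\mu_in)^{1/k}|\le n^{\theta/k}$. For seven squares we find the exact threshold for typical proportions: every large $n\equiv 7\pmod{24}$ has such a representation for almost all proportions if $\theta>1/6$, and for almost none if $\theta<1/6$. For eight squares and for fifteen cubes the threshold is $1/7$. On the Density Hypothesis it is $(k-1)/(s-1)$ whenever $s\ge k^2+k+3$. The main tool is a power-saving minor arc estimate for Weyl sums over primes in almost all intervals of length $x^{\eps}$.
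\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$. If $p^a\,\|\,k$, put $\gamma(p)=a+2$ when $p=2$ and $a>0$, and $\gamma(p)=a+1$ otherwise. Write
\[
K(k)=\prod_{(p-1)\mid k}p^{\gamma(p)},\qquad \mathcal H_{k,s}=\{n\in\mathbb N: n\equiv s\ (\mathrm{mod}\ K(k))\}.
\]
Thus $K(2)=24$ and $K(3)=2$. By the work of Hua \cite{Hua}, every large $n\in\mathcal H_{k,s}$ is a sum of $s$ $k$th powers of primes once $s>2^k$. Green and Peluse \cite{GP} have recently shown that four squares suffice.

How accurately can the primes in such a representation be prescribed? Let $\mathcal D$ be the simplex of vectors $\bmu\in(0,1)^s$ with $\mu_1+\dots+\mu_s=1$, equipped with Lebesgue measure of total mass $1$. Following Wright \cite{Wr34}, who posed the question for integers, we consider
\begin{equation}\label{1.1}
\begin{cases}
n=p_1^k+\dots+p_s^k,\\
|p_i-(\mu_in)^{1/k}|\le H\qquad(i=1,\dots,s),
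\end{cases}
\qquad x=n^{1/k},\quad H=x^\theta .
\end{equation}
Most earlier work concerns the point $\mu_1=\dots=\mu_s$. For five squares, Liu, L\"u and Zhan \cite{LLZ} solved \eqref{1.1} at that point when $\theta>9/10$, and Kumchev and Li \cite{KL} did so when $\theta>8/9$. With more variables, the range $\theta>19/24$ of \cite{KL, WW} was widened to $\theta>2/3$ by Matom\"aki and Shao \cite{MS} and to $\theta>0.525$ by Salmensuu \cite{Sa}. An obstruction found by Wright (see \cite{WW}) rules out $\theta<1/2$ at this point, however many variables are used. Equidistribution of the solutions over the whole surface, at a fixed scale, was proved by Anderson, Cook, Hughes and Kumchev \cite{ACHK}.

For a typical $\bmu$, the only visible obstruction is one of volume. The equation has about $x^{s-k}$ solutions, up to logarithms, and each serves a set of proportions of measure $O((H/x)^{s-1})$. So one needs $\theta\ge(k-1)/(s-1)$. We show that this is the true threshold. Let $E_{k,s}(n;\theta)$ be the measure of the set of $\bmu\in\mathcal D$ for which \eqref{1.1} is insoluble, and put
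\[
s_2=7,\qquad s_k=k^2+k+3\quad(k\ge3).
\]

\begin{thm}\label{thm1}
Let $(k,s)$ be $(2,7)$, $(2,8)$ or $(3,15)$, and fix $\theta\in(0,1)$. As $n\to\infty$ in $\mathcal H_{k,s}$,
\[
E_{k,s}(n;\theta)\longrightarrow
\begin{cases}
0&\text{if }\theta>(k-1)/(s-1),\\
1&\text{if }\theta<(k-1)/(s-1).
\end{cases}
\]
On the Density Hypothesis for Dirichlet $L$-functions, the same is true for all $k\ge2$ and $s\ge s_k$.
\end{thm}

There is no averaging over $n$. For squares, the theorem says that the prime points on each large admissible sphere in $\mathbb R^7$ or $\mathbb R^8$ have the optimal almost all covering exponent. This notion, and the approach to it through a variance, come from the study of integer points on spheres; see Bourgain, Rudnick and Sarnak \cite{BRS}.

Theorem \ref{thm1} follows from an asymptotic formula. For a box $\mathcal B\subset(0,\infty)^s$, let
\[
R(\mathcal B)=\sum_{\substack{p_1^k+\dots+p_s^k=n\\ (p_1,\dots,p_s)\in\mathcal B}}\log p_1\cdots\log p_s .
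\]
Let $\omega$ be the measure $dy_1\cdots dy_{s-1}/(ky_s^{k-1})$ on the surface $y_1^k+\dots+y_s^k=n$, $y_i>0$. The singular series is
\[
\mathfrak S(n)=\sum_{q=1}^\infty A(n;q),\qquad A(n;q)=\phi(q)^{-s}\sum_{\substack{1\le a\le q\\(a,q)=1}}S(q,a)^s\e(-an/q),
\]
where $S(q,a)$ is the sum of $\e(ah^k/q)$ over the reduced residues $h$ modulo $q$. For the values of $s$ in this paper, $\mathfrak S(n)\ll1$, and $\mathfrak S(n)\gg1$ when $n\in\mathcal H_{k,s}$ (see \cite[Ch.~8]{Hua}). Let $\mathcal B_{\bmu}$ be the box in \eqref{1.1}, and let $\mathcal D_\eta$ be the part of $\mathcal D$ where every $\mu_i\ge\eta$. On $\mathcal D_\eta$ we have $\omega(\mathcal B_{\bmu})\asymp H^{s-1}x^{1-k}$.

\begin{thm}\label{thm2}
Let $k\ge2$, $s\ge s_k$ and $\max\big((k-1)/(s-1),1/7\big)<\theta<1$. For any fixed $\eta,A>0$ and all large $n$,
\begin{equation}\label{1.2}
\int_{\mathcal D_\eta}\big|R(\mathcal B_{\bmu})-\mathfrak S(n)\omega(\mathcal B_{\bmu})\big|\,d\bmu\ll H^{s-1}x^{1-k}(\log x)^{-A}.
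\end{equation}
On the Density Hypothesis, the condition $\theta>1/7$ may be dropped.
\end{thm}

The number $1/7$ enters only through the prime number theorem for progressions in almost all short intervals. For five and six squares we do not reach the volume bounds $1/4$ and $1/5$, but we prove the following.

\begin{thm}\label{thm3}
When $k=2$, the estimate \eqref{1.2} holds for $s=5$ and $1/2<\theta<1$, and for $s=6$ and $1/3<\theta<1$.
\end{thm}

These results need cancellation in Weyl sums over primes in very short intervals. Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} save any power of $\log x$ in almost all intervals of length $x^{1/3+\eps}$, even when the phase depends on the interval. For intervals of length $x^\eps$ they obtain a power saving for the divisor function against a fixed linear phase. Their Type II estimate requires one factor to be shorter than the interval. We remove that restriction for a fixed phase $\alpha m^k$, and this lets us treat primes in intervals of length $x^\eps$.

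\begin{thm}\label{thm4}
For each $k\ge2$ there are $c,\delta>0$ with the following property. If $2\le H\le x/100$, $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\[
\frac1x\int_x^{2x}\bigg|\sum_{y<m\le y\exp(H/x)}\Lambda(m)\e(\alpha m^k)\bigg|^2dy\ll H^2(\log x)^c\Big(\frac1H+\frac1q+\frac q{x^{k-1}H}\Big)^{\delta}.
\]
\end{thm}

\begin{notation}
We put $\e(z)=\exp(2\pi\mathrm iz)$ and $L=\log x$. The letter $p$ stands for a prime, $\tau$ is the divisor function, and $\|z\|$ is the distance from $z$ to $\mathbb Z$. By $m\sim M$ we mean $M<m\le2M$. The constant $c$ depends at most on $k$ and $s$ and may change from line to line. Implied constants may depend on all fixed parameters. We use the polynomial $D_h(m)=(m+h)^k-m^k$ throughout.
\end{notation}

\section{Outline of the method}\label{sec2}

The coordinates of the centre of $\mathcal B_{\bmu}$ are tied together by an equation. We begin by passing to boxes whose sides move independently. Set
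\begin{equation}\label{2.1}
\Delta=H/x,\qquad Y=x^{k-1}H,\qquad I(t)=\big(\exp(t),\exp(t+\Delta)\big],
\end{equation}
and let $\mathcal T=[\log(\eta x/2),\log 2x]$. For $\bt\in\mathcal T^s$, write $I(\bt)=I(t_1)\times\dots\times I(t_s)$ and
\[
\mathcal E(\bt)=R(I(\bt))-\mathfrak S(n)\omega(I(\bt)).
\]

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{thm2} or Theorem \ref{thm3},
\[
\int_{\mathcal T^s}|\mathcal E(\bt)|\,d\bt\ll\Delta^sx^{s-k}L^{-A}=\Delta H^sY^{-1}L^{-A}.
\]
\end{proposition}

Let us deduce \eqref{1.2}. Choose $\theta'<\theta$ that still satisfies the hypotheses. In this paragraph and the next, $\Delta$, $I(\bt)$ and $\mathcal E(\bt)$ are formed with $H'=x^{\theta'}$ in place of $H$. Given $\bmu\in\mathcal D_\eta$, let $\mathcal T^-$ be the set of $\bt$ with $I(\bt)\subset\mathcal B_{\bmu}$, and $\mathcal T^+$ the set of $\bt$ for which $I(\bt)$ meets $\mathcal B_{\bmu}$. Both lie in $\mathcal T^s$. A given point belongs to $I(\bt)$ for a set of $\bt$ of measure $\Delta^s$, so
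\[
\Delta^{-s}\int_{\mathcal T^-}R(I(\bt))\,d\bt\le R(\mathcal B_{\bmu})\le\Delta^{-s}\int_{\mathcal T^+}R(I(\bt))\,d\bt .
\]
The corresponding integrals with $\omega$ in place of $R$ lie between the $\omega$-measures of two boxes concentric with $\mathcal B_{\bmu}$ and of side $2H+O(H')$. Near $\mathcal B_{\bmu}$, the measure $\omega$ has density $\asymp x^{1-k}$ with respect to any $s-1$ of the coordinates. Hence
\[
\big|R(\mathcal B_{\bmu})-\mathfrak S(n)\omega(\mathcal B_{\bmu})\big|\ll\Delta^{-s}\int_{\mathcal T^+}|\mathcal E(\bt)|\,d\bt+H'H^{s-2}x^{1-k}.
\]

A given $\bt$ lies in $\mathcal T^+$ for a set of $\bmu$ of measure $O((H/x)^{s-1})$. Integrating over $\bmu$ and applying the proposition, we obtain \eqref{1.2}.

We prove the proposition by the circle method, in the notation \eqref{2.1}. For a suitable constant $C$, the function $\mathcal E$ vanishes outside the shell
\[
\mathcal S=\big\{\bt\in\mathcal T^s:|\exp(kt_1)+\dots+\exp(kt_s)-n|\le CY\big\}.
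\]
When $s-1$ coordinates of a point of $\mathcal S$ are fixed, the last is confined to an interval of length $O(\Delta)$. In particular, $|\mathcal S|\ll\Delta$. Let $P=L^B$, where $B$ is large in terms of $A$. Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the disjoint arcs $|\alpha-a/q|\le P/Y$ with $1\le a\le q\le P$ and $(a,q)=1$, and let $\mathfrak m$ be its complement. Put
\[
f(\alpha;t)=\sum_{p\in I(t)}(\log p)\e(\alpha p^k),\qquad R_{\mathfrak B}(\bt)=\int_{\mathfrak B}f(\alpha;t_1)\cdots f(\alpha;t_s)\e(-\alpha n)\,d\alpha .
\]
Then $R(I(\bt))=R_{\mathfrak M}(\bt)+R_{\mathfrak m}(\bt)$, and the proposition reduces to the two estimates
\begin{gather}
\int_{\mathcal S}|R_{\mathfrak m}(\bt)|\,d\bt\ll\Delta H^sY^{-1}L^{-A},\label{2.2}\\
\int_{\mathcal S}\big|R_{\mathfrak M}(\bt)-\mathfrak S(n)\omega(I(\bt))\big|\,d\bt\ll\Delta H^sY^{-1}L^{-A}.\label{2.3}
\end{gather}

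Near the threshold a box is expected to hold only $x^\eps$ solutions, so we cannot prove \eqref{2.2} by taking absolute values inside $R_{\mathfrak m}(\bt)$. In Section \ref{sec3} we square and integrate over $\bt$ instead. This leads to a two-dimensional exponential sum over pairs of nearby primes. Its diagonal part produces the condition $\theta>(k-1)/(s-1)$, and its off-diagonal part obeys a sharp mean value estimate for every $\theta$. The remaining saving comes from Theorem \ref{thm4}, which is proved in Section \ref{sec4}. Section \ref{sec5} contains the proof of \eqref{2.3}.

\section{Proof of Theorem \ref{thm2}: Minor arc estimates}\label{sec3}

Define
\[
\Phi(\alpha,\beta)=\int_{\mathcal T}f(\alpha;t)\overline{f(\beta;t)}\,dt=\sum_{m,h}w(m,h)\,\e\big((\alpha-\beta)m^k-\beta D_h(m)\big).
\]
Here $0\le w(m,h)\ll\Delta L^2$, and the summation may be restricted to
\begin{equation}\label{3.1}
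\eta x/2<m\le3x,\qquad|h|\le4H.
\end{equation}
Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0$ consists of the terms with $h=0$. Trivially $\Phi_0\ll HL^2$.

If $\alpha\in\mathfrak m$, Dirichlet's theorem gives $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$ and $P<q\le Y/P$. We apply Theorem \ref{thm4} on $O(1)$ dyadic ranges, keeping $\Delta$ fixed. Proper prime powers contribute $O(H^2x^{-1/2}L^2)$ to the mean square, so $\Phi(\alpha,\alpha)\ll H^2L^cP^{-\delta}$. By Cauchy's inequality,
\begin{equation}\label{3.2}
\Phi_1(\alpha,\beta)\ll H^2L^cP^{-\delta}\qquad(\alpha,\beta\in\mathfrak m).
\end{equation}

\begin{lemma}\label{lem3.1}
Let $r=6$ if $k=2$, and $r=k^2+k+5/2$ if $k\ge3$. Then
\[
\int_0^1\!\!\int_0^1|\Phi_0|^r\,d\alpha\,d\beta\ll H^rx^{-k}L^c,\qquad
\int_0^1\!\!\int_0^1|\Phi_1|^r\,d\alpha\,d\beta\ll H^{2r}x^{-k}Y^{-1}L^c.
\]
\end{lemma}

\begin{proof}
We use $\gamma=\alpha-\beta$ and $\beta$ as coordinates on the torus.

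\emph{The case $k=2$.} The equation $m_1^2+m_2^2=m_3^2+m_4^2$ has $O(x^2L)$ solutions with $m_i\le3x$. Hence the fourth moment of $\Phi_0$ is $O(H^4x^{-2}L^c)$, and the first bound follows.

Let $G(\gamma,\beta)$ be the sum of $\e(\gamma m^2-\beta h(2m+h))$ over the range \eqref{3.1} with $h\ne0$. By orthogonality, the sixth moment of $\Phi_1$ is at most $O((\Delta L^2)^6)$ times that of $G$. For every $\gamma$,
\begin{equation}\label{3.3}
\int_0^1|G(\gamma,\beta)|^2\,d\beta\ll\sum_{j\le 30xH}\tau(j)^2\ll xHL^3 .
\end{equation}
Moreover $G(\gamma,\beta)\ll HF(\gamma)$, where
\[
F(\gamma)=\sup_{\xi\in\mathbb R}\bigg|\sum_{\eta x/2<m\le3x}\e(\gamma m^2+\xi m)\bigg| .
\]
Let $1\le T\le x$. The set of $\gamma$ with $\|q\gamma\|\le Tx^{-2}$ for some $q\le T$ has measure $O(T^2x^{-2})$. For any other $\gamma$, Dirichlet's theorem supplies a denominator between $T$ and $x^2/T$, and Weyl's inequality for quadratic polynomials gives $F(\gamma)^2\ll x^2L/T$. A dyadic dissection in $T$ now shows that $\int_0^1F(\gamma)^4d\gamma\ll x^2L^3$. Combining this with \eqref{3.3}, we find that the sixth moment of $G$ is $O(x^3H^5L^6)$. Since $\Delta^6x^3H^5=H^{12}x^{-2}Y^{-1}$, the second bound follows.

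\emph{The case $k\ge3$.} Put $\nu=r-2$, so that $\nu>k(k+1)$. In this range Wooley \cite[Corollary 1.4]{Wo} proved that, for all complex $b_m$,
\begin{equation}\label{3.4}
\int_{[0,1]^k}\bigg|\sum_{m\le X}b_m\e(\alpha_1m+\dots+\alpha_km^k)\bigg|^\nu d\boldsymbol\alpha\ll X^{\nu/2-k(k+1)/2}\bigg(\sum_{m\le X}|b_m|^2\bigg)^{\nu/2}.
\end{equation}
We also use Nikolskii's inequality $\sup|g|^\nu\ll N\int_0^1|g|^\nu$, valid for trigonometric polynomials $g$ of degree at most $N$. Inserting the terms $\alpha_jm^j$ with $j<k$ into $\Phi_0$ thus costs a factor $x^{k(k-1)/2}$. So \eqref{3.4} bounds the $\nu$th moment of $\Phi_0$ by $O(H^\nu x^{-k}L^c)$, which gives the first claim.

Next write $\Phi_1=\sum_{h\ne0}F_h$, where $F_h(\gamma,\beta)$ is the sum over $m$. Insert the terms $\alpha_jm^j$ with $j\le k-2$ into $F_h$. The map taking $(\alpha_1,\dots,\alpha_{k-2},\beta,\gamma)$ to the coefficients of $m,\dots,m^k$ in the resulting phase is a surjective endomorphism of $(\mathbb R/\mathbb Z)^k$, so it preserves measure. Therefore
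\begin{equation}\label{3.5}
\int_0^1\!\!\int_0^1|F_h|^\nu\,d\gamma\,d\beta\ll x^{(k-1)(k-2)/2-k(k+1)/2}H^\nu L^c=H^\nu x^{1-2k}L^c.
\end{equation}
By H\"older's inequality, $|\Phi_1|^r\ll H^{\nu-1}\sum_h|F_h|^\nu|\Phi_1|^2$. As $h\mid D_h(m)$, the function $F_h$ has period $1/|h|$ in $\beta$. When integrating the $h$th term, we may therefore replace $|\Phi_1|^2$ by its average over the translates $\beta+j/h$, $j\bmod h$, with $\gamma$ fixed. This average is $O(\Delta^2L^4N_h)$, where $N_h$ counts the solutions of
\[
D_{h_1}(m_1)\equiv D_{h_2}(m_2)\pmod h
\]
in the range \eqref{3.1}.

Let $W(q,a)=q^{-1}\sum_{y\bmod q}\e(ay^k/q)$ and $W(q)=\max_{(a,q)=1}|W(q,a)|$. Since $|h|\le4H$, sorting the four variables into residue classes gives
\[
N_h\ll\frac{x^2H^2}{|h|}\sum_{a\bmod h}|W(|h|,a)|^4\le\frac{x^2H^2}{|h|}\sum_{q\mid h}qW(q)^4 .
\]
The function $W(q)$ is multiplicative, and $W(p^j)\ll p^{-\max(1/2,\,j/k)}$ by the standard estimates for complete sums \cite[\S4.2]{Va}. Thus $\sum_qW(q)^4$ converges, and $\sum_hN_h\ll x^2H^2L$. Together with \eqref{3.5}, this bounds the $r$th moment of $\Phi_1$ by
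\[
\ll H^{\nu-1}\cdot\Delta^2x^2H^2\cdot H^\nu x^{1-2k}L^c=H^{2r}x^{-k}Y^{-1}L^c.\qedhere
\]
\end{proof}

We can now prove \eqref{2.2} under the hypotheses of Theorem \ref{thm2}. Squaring out gives
\[
\int_{\mathcal T^s}|R_{\mathfrak m}(\bt)|^2\,d\bt=\int_{\mathfrak m}\int_{\mathfrak m}\Phi(\alpha,\beta)^s\e((\beta-\alpha)n)\,d\alpha\,d\beta .
\]
Since $s\ge r+1/2$, Lemma \ref{lem3.1} and \eqref{3.2} show that the right side is
\[
\ll H^{2s}x^{-k}Y^{-1}L^c\big(YH^{-s}+P^{-\delta/2}\big).
\]
The quantity $YH^{-s}$ is a negative power of $x$, because $\theta>(k-1)/(s-1)$. Also $x^{-k}=\Delta Y^{-1}$. For large $B$, the integral is therefore $O(\Delta H^{2s}Y^{-2}L^{-2A})$. As $|\mathcal S|\ll\Delta$, Cauchy's inequality yields \eqref{2.2}.

\section{Exponential sum estimates}\label{sec4}

Here $x,H,\alpha,q$ are as in Theorem \ref{thm4}, and we keep the notation \eqref{2.1}. Set
\[
\Xi=\min(H,q,Y/q),\qquad Z=\big\lfloor\Xi^{1/(2k+2+5\cdot2^{k-1})}\big\rfloor,\qquad\kappa=2^{2k-1}.
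\]
For any coefficients $b_m$, Cauchy's inequality gives
\begin{equation}\label{4.1}
\int_{\log x}^{\log2x}\bigg|\sum_{m\in I(t)}b_m\bigg|^2dt\ll\frac{H^2}x\sum_{m\le3x}|b_m|^2 .
\end{equation}
This proves the theorem when $Z$ is bounded, so we assume that $Z$ is large. In particular, $q\le Y$ and $Z^5\le H$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem4.1}
Suppose that $1\le K\le X\ll x$, $X\gg xZ^{-2}$ and $K\gg HZ^{-2}$, and that $l$ is an integer with $1\le l\ll Z^{2k}$. For any intervals $J_h\subset[1,X]$,
\[
\sum_{1\le h\le K}\bigg|\sum_{m\in J_h}\e(\alpha lD_h(m))\bigg|\ll XKL^cZ^{-5}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $XK\sigma$, and put $N=KX^{k-2}$. The polynomial $D_h$ has degree $k-1$ and leading coefficient $kh$. We difference $k-2$ times \cite[Lemma 2.3]{Va} and collect terms according to the product $j$ of $h$ and the differences. This gives
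\[
\sigma^{2^{k-2}}\ll\frac1X+\frac1{NX}\sum_{j\le N}\tau(j)^k\min\big(X,\|k!\,\alpha lj\|^{-1}\big).
\]
After removing the divisor function by Cauchy's inequality, we have
\[
\sigma^{2^{k-1}}\ll\frac1X+\frac{L^c}{NX}\sum_{j\le k!lN}\min\big(X,\|\alpha j\|^{-1}\big)\ll\frac1X+\frac{L^c}{NX}\Big(\frac{lN}q+1\Big)(X+q).
\]
The right side is
\[
\ll L^c\Big(\frac lq+\frac lK+\frac q{X^{k-1}K}\Big)\ll L^cZ^{2k+2}\Xi^{-1},
\]
and the lemma follows from the definition of $Z$.
\end{proof}

The second lemma shows that most thin parallelograms contain about as many lattice points as their area suggests.

\begin{lemma}\label{lem4.2}
Let $\mathcal N$ be a set of integers in $[1,X]$, let $w>0$, and put
\[
N(\lambda)=\#\{(y_1,y_2)\in\mathcal N\times\mathbb Z:|y_2-\lambda y_1|\le w\}.
\]
Then $N(\lambda)$ has period $1$, and
\[
\int_0^1\big(N(\lambda)-2w|\mathcal N|\big)^2d\lambda\ll wX\log2X .
\]
\end{lemma}

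\begin{proof}
The number of integers within $w$ of $\xi$ has Fourier series $2w+\sum_{j\ne0}c_j\e(j\xi)$, where $c_j\ll\min(w,|j|^{-1})$. Hence $\sum_{j\ne0}|c_{jb}|^2\ll w/b$ for every integer $b\ge1$. Consider two elements $gb,gb'$ of $\mathcal N$ with $(b,b')=1$. Their contribution to the integral is at most $\sum_{j\ne0}|c_{jb}c_{jb'}|\ll w(bb')^{-1/2}$ in absolute value. It remains to sum over $g\le X$ and $b,b'\le X/g$.
\end{proof}

Define the bounded even function $\Psi\ge0$ by
\[
\Psi(\xi)^\kappa=Z^{-1}+Z^{1-2k}\sum_{1\le h_1,\dots,h_{2k-1}<Z}\min\Big(1,\frac1{Z\|(k!)^2h_1\cdots h_{2k-1}\xi\|}\Big).
\]

\begin{lemma}\label{lem4.3}
Let $Q(i,j)$ be a real polynomial of degree at most $k$ in each variable, in which $i^kj^k$ has coefficient $\xi$. If $|b_i|,|b_j'|\le1$, then
\[
\sum_{0\le i,j<Z}b_ib_j'\,\e(Q(i,j))\ll Z^2\Psi(\xi).
\]
\end{lemma}

\begin{proof}
Two applications of Cauchy's inequality remove the coefficients, and difference $Q$ once in each variable. Further applications difference it $k-1$ more times in $i$ and $k-2$ more times in $j$. At each stage $(i,j)$ runs over a rectangle. The normalized sum has now been squared $2k-1$ times. If $h_1,\dots,h_{2k-1}$ are the differences, the final phase is independent of $i$ and linear in $j$, with slope $(k!)^2h_1\cdots h_{2k-1}\xi$. The terms in which some difference vanishes form a proportion $O(Z^{-1})$ of the total. For the others, we sum the geometric progression in $j$.
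\end{proof}

\subsection{The bilinear estimate}

The point of the next lemma is that both $U$ and $V$ may be far larger than $H$.

\begin{lemma}\label{lem4.4}
Let $Z\le U\le V$, $UV\asymp x$ and $|\xi_u|,|\zeta_v|\le1$. Then
\[
\mathcal J=\int_{\mathbb R}\bigg|\sum_{\substack{u\sim U,\ v\sim V\\uv\in I(t)}}\xi_u\zeta_v\,\e(\alpha u^kv^k)\bigg|^2dt\ll H^2L^cZ^{-1/(2\kappa)}.
\]
\end{lemma}

\begin{proof}
\emph{Regrouping the variables.} On squaring out, the term $(u,v,u',v')$ acquires the weight
\[
\max\big(0,\Delta-|\log(uv/(u'v'))|\big).
\]
We pair the short variable of each product with the long variable of the other. Thus put
\[
\by=(u,v'),\qquad\bz=(u',v),\qquad G(\by,\bz)=(y_1z_2)^k-(y_2z_1)^k.
\]
Since $uv/(u'v')=(z_2/z_1)/(y_2/y_1)$, the weight equals the measure of the set of $t$ for which both slopes $y_2/y_1$ and $z_2/z_1$ lie in $I(t)$. Let $C_t(\by)=\xi_{y_1}\overline{\zeta_{y_2}}$ if $y_1\sim U$, $y_2\sim V$ and $y_2/y_1\in I(t)$, and let $C_t(\by)=0$ otherwise. Then
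\[
\mathcal J=\int_{\mathbb R}\mathcal F(t)\,dt,\qquad\mathcal F(t)=\sum_{\by,\bz\in\mathbb Z^2}C_t(\by)\overline{C_t(\bz)}\,\e(\alpha G(\by,\bz)).
\]
Write $\lambda=\exp(t)$ and $\rho=2V\Delta$, so that $\rho U\asymp H$. On the support of $C_t$ we have $|y_2-\lambda y_1|\le\rho$. We may restrict the integral to
\begin{equation}\label{4.2}
V/(3U)\le\lambda\le2V/U.
\end{equation}
Because $V\ge U$, any function $g\ge0$ of period $1$ satisfies $\int g(\lambda)\,dt\ll\int_0^1g(\lambda)\,d\lambda$, the first integral being over the range \eqref{4.2}.

\emph{Exceptional slopes.} Consider the sets of lattice points
\begin{align*}
\mathcal P_t&=\{\by:0<y_1\le2U,\ |y_2-\lambda y_1|\le2\rho\},\\
\mathcal A_t&=\{\ba:U/(2Z)<a_1\le U/Z,\ |a_2-\lambda a_1|\le\rho/Z\}.
\end{align*}
By Lemma \ref{lem4.2}, as $\lambda$ runs over a period, $|\mathcal P_t|$ has mean $\asymp H$ and variance $O(HL)$. Likewise $|\mathcal A_t|$ has mean $\asymp HZ^{-2}$ and variance $O(HZ^{-2}L)$. Call $t$ \emph{good} if $|\mathcal P_t|$ is at most twice its mean and $|\mathcal A_t|$ is at least half its mean. By Chebyshev's inequality, the remaining $t$ have measure $O(Z^2L/H)$. Since $|\mathcal F(t)|\le|\mathcal P_t|^2$, their contribution to $\mathcal J$ is
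\[
\ll H^2\cdot Z^2L/H+HL\ll H^2LZ^{-1}.
\]

\emph{Good slopes.} We average over shifts along short lattice vectors, in the manner of Vinogradov. If $\ba\in\mathcal A_t$, $0\le i<Z$ and $C_t(\by+i\ba)\ne0$, then $\by\in\mathcal P_t$. Hence
\[
\mathcal F(t)=\frac1{|\mathcal A_t|^2Z^2}\sum_{\ba,\bb\in\mathcal A_t}\ \sum_{\by,\bz\in\mathcal P_t}\ \sum_{0\le i,j<Z}C_t(\by+i\ba)\overline{C_t(\bz+j\bb)}\,\e\big(\alpha G(\by+i\ba,\bz+j\bb)\big).
\]
The phase has degree at most $k$ in each of $i,j$, and the coefficient of $i^kj^k$ is $\alpha G(\ba,\bb)$. For good $t$, Lemma \ref{lem4.3} therefore gives
\begin{equation}\label{4.3}
\mathcal F(t)\ll Z^4\sum_{\ba,\bb\in\mathcal A_t}\Psi(\alpha G(\ba,\bb)).
\end{equation}

We integrate \eqref{4.3} over $t$. The condition $\ba\in\mathcal A_t$ confines $\lambda$ to an interval of length $O(\rho/U)$, and so confines $t$ to a set of measure $O(\Delta)$. By \eqref{4.2} and the bound $\Delta\le1/100$, it also forces $0<a_2\ll V/Z$. Thus, when $\ba,\bb\in\mathcal A_t$, the integers $a_1b_2$ and $a_2b_1$ are positive and $O(xZ^{-2})$, and
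\[
|a_1b_2-a_2b_1|=|a_1(b_2-\lambda b_1)-b_1(a_2-\lambda a_1)|\le2\rho UZ^{-2}.
\]
Call these two integers $m$ and $m+h$, with $h\ge0$. For suitable $X\asymp xZ^{-2}$ and $K\asymp HZ^{-2}$ with $K\le X$, the good $t$ contribute
\[
\ll Z^4\Delta\sum_{m\le X}\sum_{0\le h\le K}\tau(m)\tau(m+h)\Psi(\alpha D_h(m)).
\]
Now $Z^4\Delta XK\asymp H^2$. By H\"older's inequality and the fourth moment of $\tau$, the last expression is $O(H^2L^c\Sigma^{1/\kappa})$, where
\[
\Sigma=\frac1{XK}\sum_{m\le X}\sum_{0\le h\le K}\Psi(\alpha D_h(m))^\kappa .
\]
Finally, let $N=\lceil Z^{1/2}/4\rceil$. Comparison with the Fej\'er kernel gives
\[
\min\Big(1,\frac1{Z\|\xi\|}\Big)\ll Z^{-1/2}+\frac1N\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\e(j\xi).
\]
We insert this into the definition of $\Psi$. The terms with $j\ne0$ and $h\ne0$ are covered by Lemma \ref{lem4.1}, with $l=(k!)^2|j|h_1\cdots h_{2k-1}$. It follows that
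\[
\Sigma\ll Z^{-1/2}+K^{-1}+L^cZ^{-5}\ll L^cZ^{-1/2},
\]
which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

For a sequence $b$, let $\|b\|_*$ be the norm in $L^2[\log x,\log2x]$ of the function $t\mapsto\sum_{m\in I(t)}b_m\e(\alpha m^k)$. It is enough to prove that
\begin{equation}\label{4.4}
\|\Lambda\|_*\ll HL^cZ^{-1/(8\kappa)}.
\end{equation}
For $x<m\le3x$, Vaughan's identity \cite[\S3.1]{Va} gives
\[
\Lambda(m)=\sum_{\substack{dv=m\\d\le Z^2}}(c_d+c_d'\log v)+\sum_{\substack{uv=m\\u,v>Z}}\Lambda(u)g(v),
\]
with $c_d\ll L$, $|c_d'|\le1$ and $|g(v)|\le\tau(v)$.

In the first sum, fix $d$, and let $\ell(v)$ be either $1$ or $\log v$. We keep the condition $x<dv\le3x$, extend the integral over $t$ to $\mathbb R$, and square out. The diagonal contributes $O(HL^2)$. The pair $v,v+h$ with $h\ge1$ has weight
\[
\ell(v)\ell(v+h)\max\big(0,\Delta-\log(1+h/v)\big).
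\]
This is monotonic in $v$, is $O(\Delta L^2)$, and vanishes unless $h\le6H/d$. Partial summation and Lemma \ref{lem4.1}, with $l=d^k$, $X=3x/d$ and $K=6H/d$, bound the off-diagonal terms by $O(H^2L^cZ^{-5})$. Summing over $d$, we see that the first sum has norm
\[
\ll Z^2L^c\big(H^{1/2}+HZ^{-5/2}\big)\ll HL^cZ^{-1/2}.
\]

In the second sum, put $T=Z^{1/(8\kappa)}$. The terms with $\tau(v)>T$ add up to $O(L\tau(m)^3/T)$, so by \eqref{4.1} they have norm $O(HL^c/T)$. We split the other terms into $O(L)$ ranges $u\sim U$, $v\sim V$, with $U,V\ge Z$ and $UV\asymp x$. Lemma \ref{lem4.4} applies to each range after we rescale the coefficients and, if necessary, interchange $u$ and $v$. These terms therefore have norm $O(THL^cZ^{-1/(4\kappa)})$. This proves \eqref{4.4}. \qed

\section{Proof of Theorem \ref{thm2}: The major arcs}\label{sec5}

Let $N(\sigma,T,\chi)$ count the zeros of $L(z,\chi)$ with $\operatorname{Re}z\ge\sigma$ and $|\operatorname{Im}z|\le T$. Suppose that $A_0\ge2$ is such that, for all characters $\chi$ modulo $q$, all $T\ge2$ and all $\eps>0$,
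\begin{equation}\label{5.1}
N(\sigma,T,\chi)\ll(qT)^{A_0(1-\sigma)+\eps}\qquad(1/2\le\sigma\le1).
\end{equation}
Huxley \cite{Hux} proved this with $A_0=12/5$, which is enough for seven squares. Chen, Gupta and Li \cite{CGL}, building on the method of Guth and Maynard, proved it with $A_0=7/3$. By the Density Hypothesis we mean \eqref{5.1} with $A_0=2$. We establish \eqref{2.3} whenever $s\ge5$ and $\theta>1-2/A_0$. The first step is a standard consequence of \eqref{5.1}.

\begin{lemma}\label{lem5.1}
Let $1-2/A_0<\theta<1$. For a character $\chi$ of modulus $q\le P$, put
\[
E_\chi(t,w)=\sum_{t<\log p\le t+w}\chi(p)\log p-\delta_\chi\big(\exp(t+w)-\exp(t)\big),
\]
where $\delta_\chi=1$ for principal $\chi$ and $\delta_\chi=0$ otherwise. For any fixed $A_1>0$, uniformly in $0\le w\le\Delta$,
\[
\int_{\mathcal T}|E_\chi(t,w)|^2\,dt\ll H^2L^{-2A_1}.
\]
\end{lemma}

\begin{proof}
Prime powers may be included, as in Section \ref{sec3}. Take $T=x^{1-\theta+\eps_0}$, with $\eps_0>0$ small. Up to an error $O(Hx^{-\eps_0}L^2)$, the explicit formula expresses the resulting sum as
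\[
-\sum_{|\operatorname{Im}\rho|\le T}\frac{\exp(w\rho)-1}{\rho}\exp(t\rho),
\]
where $\rho$ runs over the non-trivial zeros. The coefficients are $O(\Delta)$, and each unit interval contains $O(L)$ ordinates. The mean square of the sum over zeros is thus
\[
\ll\Delta^2L^2\sum_{\rho}x^{2\operatorname{Re}\rho}\ll H^2L^3\Big(\frac Tx+\max_{1/2\le\sigma\le1}x^{2(\sigma-1)}N(\sigma,T,\chi)\Big).
\]
Let $\sigma_0=\max(4/5,1-\theta/2)$. For $\sigma\le\sigma_0$, the estimate \eqref{5.1} saves a power of $x$, because $A_0(1-\theta)<2$. For $\sigma\ge\sigma_0$ we use Montgomery's bound \cite[Theorem 12.1]{Mo}
\[
N(\sigma,T,\chi)\ll(qT)^{2(1-\sigma)/\sigma}L^{14}.
\]
It gives $x^{2(\sigma-1)}N(\sigma,T,\chi)\ll x^{-\nu(1-\sigma)}L^{14}$ for some $\nu=\nu(\theta)>0$. By the Vinogradov--Korobov zero-free region and Siegel's theorem, $N(\sigma,T,\chi)=0$ when $\sigma>1-L^{-3/4}$ and $x$ is large. The lemma follows.
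\end{proof}

For $\alpha=a/q+\beta\in\mathfrak M$, define
\[
f^*(\alpha;t)=\phi(q)^{-1}S(q,a)v(\beta;t),\qquad v(\beta;t)=\int_{I(t)}\e(\beta y^k)\,dy .
\]
Expanding $\e(ap^k/q)$ in characters and summing by parts, we get
\[
f(\alpha;t)-f^*(\alpha;t)\ll\sum_{\chi\bmod q}\Big(|E_\chi(t,\Delta)|+|\beta|x^k\int_0^\Delta|E_\chi(t,w)|\,dw\Big).
\]
Since $|\beta|x^k\Delta\le P$, Lemma \ref{lem5.1} shows that the integral of $|f-f^*|$ over $\mathcal T$ is $O(P^2HL^{-A_1})$. We replace the $s$ factors $f$ in $R_{\mathfrak M}(\bt)$ by $f^*$, one at a time, bounding the other factors by $O(HL)$. We have $|\mathfrak M|\ll P^3/Y$, and the part of $\mathcal S$ with one coordinate fixed has measure $O(\Delta)$. The total error, integrated over $\mathcal S$, is therefore
\[
\ll\Delta H^sY^{-1}P^5L^{s-A_1}.
\]
This is acceptable when $A_1$ is large in terms of $A$ and $B$.

What remains of $R_{\mathfrak M}(\bt)$ is
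\begin{equation}\label{5.2}
\sum_{q\le P}A(n;q)\int_{-P/Y}^{P/Y}v(\beta;t_1)\cdots v(\beta;t_s)\e(-\beta n)\,d\beta .
\end{equation}
Hua's bound $S(q,a)\ll q^{1/2+\eps}$ \cite[Ch.~8]{Hua} gives $A(n;q)\ll q^{-4/3}$ for $s\ge5$. Also $v(\beta;t)\ll H(1+Y|\beta|)^{-1}$. We may thus complete both the sum and the integral, and by Fourier inversion the completed integral is $\omega(I(\bt))$. Hence \eqref{5.2} equals
\[
\mathfrak S(n)\omega(I(\bt))+O\big(H^sY^{-1}P^{-1/3}\big).
\]
This proves \eqref{2.3}. Since $1-2/A_0=1/7$ for $A_0=7/3$, and $1-2/A_0=0$ for $A_0=2$, the proof of Theorem \ref{thm2} is complete. \qed

\section{The proofs of Theorems \ref{thm1} and \ref{thm3}}

\subsection{Proof of Theorem \ref{thm1}}

In the three listed cases, $(k-1)/(s-1)\ge1/7$. So Theorem \ref{thm2} applies whenever $\theta>(k-1)/(s-1)$, both in these cases and on the Density Hypothesis. If $n\in\mathcal H_{k,s}$, $\bmu\in\mathcal D_\eta$ and \eqref{1.1} is insoluble, the integrand in \eqref{1.2} is $\gg H^{s-1}x^{1-k}$. Such $\bmu$ therefore have measure $O_\eta(L^{-A})$. The set $\mathcal D\setminus\mathcal D_\eta$ has measure $O(\eta)$, and $\eta$ is arbitrary, so $E_{k,s}(n;\theta)\to0$.

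Conversely, the argument used for $\Phi_0$ in Lemma \ref{lem3.1}, applied with unit coefficients, shows that $n=m_1^k+\dots+m_s^k$ has $O(x^{s-k}L^c)$ solutions in positive integers. A given solution satisfies the inequalities in \eqref{1.1} only when each $\mu_i$ lies in an interval of length $O(H/x)$. Hence
\[
1-E_{k,s}(n;\theta)\ll H^{s-1}x^{1-k}L^c,
\]
and this tends to zero when $\theta<(k-1)/(s-1)$. \qed

\subsection{Proof of Theorem \ref{thm3}}

Section \ref{sec5} already gives \eqref{2.3}, so only \eqref{2.2} needs proof. Put $r=s-2\ge3$. The hypothesis on $\theta$ says that $YH^{-r}$ is a negative power of $x$. For $\bt'=(t_3,\dots,t_s)$, let
\[
\varrho(l;\bt')=\int_{\mathfrak m}f(\alpha;t_3)\cdots f(\alpha;t_s)\e(-\alpha l)\,d\alpha .
\]
By Parseval's identity,
\[
\int_{\mathcal T^r}\sum_l|\varrho(l;\bt')|^2\,d\bt'=\int_{\mathfrak m}\Phi(\alpha,\alpha)^r\,d\alpha .
\]
The divisor estimate behind \eqref{3.3} gives $\int_0^1|\Phi_1(\alpha,\alpha)|^2d\alpha\ll\Delta^2xHL^c=H^4Y^{-1}L^c$. Using also \eqref{3.2} and the bound $\Phi_0\ll HL^2$, we obtain
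\begin{equation}\label{6.1}
\int_{\mathcal T^r}\sum_l|\varrho(l;\bt')|^2\,d\bt'\ll H^{2r}Y^{-1}L^c\big(YH^{-r}+P^{-\delta}\big).
\end{equation}

Let $r_2(m)$ be the number of representations of $m$ as a sum of two squares. We expand the first two factors of $R_{\mathfrak m}(\bt)$ and integrate over $t_1$ and $t_2$. This gives
\[
\int_{\mathcal S}|R_{\mathfrak m}(\bt)|\,d\bt\ll\Delta^2L^2\sum_{m\le18x^2}r_2(m)\int_{\mathcal S_m}|\varrho(n-m;\bt')|\,d\bt',
\]
where $\mathcal S_m$ is the set of $\bt'\in\mathcal T^r$ with $\exp(2t_3)+\dots+\exp(2t_s)=n-m+O(Y)$. Each $\mathcal S_m$ has measure $O(\Delta)$, so
\[
\sum_{m\le18x^2}r_2(m)^2|\mathcal S_m|\ll\Delta x^2L=YL .
\]
By Cauchy's inequality and \eqref{6.1}, the integral over $\mathcal S$ is $O(\Delta^2H^rL^{-A})$ once $B$ is large. Since $\Delta^2H^r=\Delta H^sY^{-1}$, this is \eqref{2.2}. \qed

\section{Final remarks}

\begin{enumerate}
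\item The theorems hold for every large admissible $n$, but only for almost all proportions, and the exceptional proportions may depend on $n$. They do not improve the exponent $8/9$ of \cite{KL} at the single point $\mu_1=\dots=\mu_5$. By Wright's obstruction, some exceptional proportions are unavoidable when $\theta<1/2$.

\item Six squares are a borderline case. Lemma \ref{lem3.1} bounds the sixth moment of $\Phi_1$ to within a power of $L$ of the size that \eqref{2.2} requires. If one could save an arbitrary power of $L$ in that moment over $\mathfrak m\times\mathfrak m$, the threshold $1/5$ would follow. We have not been able to do this.

\item For $s\ge s_k$, the minor arcs are treated unconditionally throughout the range $\theta>(k-1)/(s-1)$. The conditional part of Theorem \ref{thm1} therefore depends only on the conclusion of Lemma \ref{lem5.1}. Any extension of that lemma to shorter intervals lowers the number $1/7$ in Theorem \ref{thm2} by the same amount.
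\end{enumerate}

\end{document}
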